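# Independence of algebras with an edge term: a proof by three substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger and Mayr gave conditions on small products of two algebras $\mathbf A,\mathbf B$ with a common edge term that force every subalgebra of every $\mathbf A^m\times\mathbf B^n$ to be a product. We prove their theorem at full strength with one induction and three substitutions into the edge term. The proof uses no cited result. A separate supplement shows that their hypothesis on tolerances is needed only for congruences.

## 1. The theorem and its background

Let $k\ge2$. A *$k$-edge term* [3] of a variety is a $(k+1)$-ary term $t$ satisfying

$$
\begin{aligned}
t(x,x,y,y,\dots,y)&=y, &&\text{(E1)}\\
t(x,y,x,y,\dots,y)&=y, &&\text{(E2)}\\
t(y,y,y,\dots,x,\dots,y)&=y, &&\text{(E3)}
\end{aligned}
$$

where the single $x$ in (E3) may stand in any of the positions $4,\dots,k+1$. By (E1), $t$ is idempotent.

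A subalgebra $C$ of $\mathbf A^m\times\mathbf B^n$ is a *product subalgebra* if $C=\pi_A(C)\times\pi_B(C)$, where $\pi_A,\pi_B$ are the projections to $A^m$ and $B^n$. A *tolerance* is a reflexive, symmetric, compatible binary relation. A tolerance $\gamma$ of $\mathbf E\times\mathbf F$ is a *product tolerance* if there are tolerances $\alpha$ of $\mathbf E$ and $\beta$ of $\mathbf F$ such that

$$(x,y)\mathrel\gamma(x',y')\iff x\mathrel\alpha x'\ \text{ and }\ y\mathrel\beta y'.$$

*Product congruences* are defined in the same way.

**Theorem 1** (Aichinger–Mayr [1, Theorem 2.4]). *Let $k\ge 2$, and let $\mathbf A,\mathbf B$ be algebras, finite or infinite, in a variety with a $k$-edge term. Assume:*

1. *for all $r,s\ge1$ with $r+s\le\max(2,k-1)$, every subalgebra of $\mathbf A^r\times\mathbf B^s$ is a product subalgebra;*
2. *for all subalgebras $\mathbf E\le\mathbf A$ and $\mathbf F\le\mathbf B$, every tolerance of $\mathbf E\times\mathbf F$ is a product tolerance.*

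*Then, for all $m,n\ge0$, every subalgebra of $\mathbf A^m\times\mathbf B^n$ is a product subalgebra.*

**The previous proof.** The only earlier proof I know is the one in [1]. It has three stages.

- It replaces the edge term by a parallelogram term, citing Kearnes and Szendrei [7, Theorem 3.5].
- It adapts the representations of Berman, Idziak, Marković, McKenzie, Valeriote and Willard [3]. Two nested inductions show that a representation of an algebra generates it [1, Lemma 4.2].
- A third induction shows that $C$ is a representation of $\pi_A(C)\times\pi_B(C)$.

**What is new.** The proof in Section 2 removes the first two stages and shortens the third. It fixes one target tuple. The induction on $m+n$ already gives tuples of $C$ that miss the target in at most one prescribed coordinate, so no generation theorem is needed. Hypothesis (2) gives two more tuples of $C$, and three substitutions into the edge term then produce the target.

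Section 3 recovers the independence criterion and the algorithm of [1]. Section 4, which is not needed for any of these results, weakens hypothesis (2).

**Sources of ideas.** The induction on $m+n$ and the tolerance $\gamma$ below come from [1]. The outline is that of the separate argument given there for Mal'cev algebras. Combining tuples that are each wrong in one coordinate goes back to Baker and Pixley [2]. Obtaining the element $c$ below in two ways is modelled on the auxiliary terms derived from an edge term in [3]. Lemma 2 can also be deduced from the parallelogram terms of [7], so I do not claim its statement as new.

## 2. The proof

We write an $N$-tuple as $(a,b,z)$, where $a,b$ are its first two entries and $z=(z_3,\dots,z_N)$ may be empty.

**Lemma 2.** *Let $C$ be a subalgebra of a product of $N\ge k$ algebras in a variety with a $k$-edge term $t$, and let $w=(a,b,z)$ be an element of that product. Suppose that:*

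- *for each $i=1,\dots,k$, some $w^i\in C$ agrees with $w$ outside coordinate $i$, say $w^1=(a',b,z)$ and $w^2=(a,b',z)$;*
- *$C$ contains two tuples of the form $f=(a,d,u)$ and $g=(a',d,u)$.*

*Then $w\in C$.*

*Proof.* Put $c=t(a,a',a,\dots,a)$. Then $C$ contains, successively,

$$
\begin{aligned}
p:=t(f,\ g,\ w^2,\ w^2,\dots,w^2)&=(c,b',z),\\
q:=t(w^2,\ w^1,\ w^2,\ w^3,\dots,w^k)&=(c,b,z),\\
t(p,\ q,\ w^2,\ w^3,\dots,w^k)&=(a,b,z)=w.
\end{aligned}
$$

(For $k=2$, only the first three arguments occur.) In the first two coordinates, these equalities follow from (E1), (E2) and the definition of $c$:

| line | coordinate 1 | coordinate 2 |
|---|---|---|
| 1 | $t(a,a',a,a,\dots,a)=c$ | $t(d,d,b',b',\dots,b')=b'$ |
| 2 | $t(a,a',a,a,\dots,a)=c$ | $t(b',b,b',b,\dots,b)=b$ |
| 3 | $t(c,c,a,a,\dots,a)=a$ | $t(b',b,b',b,\dots,b)=b$ |

In a coordinate $i\ge3$, line 1 reads $t(u_i,u_i,z_i,\dots,z_i)=z_i$, which is (E1). In lines 2 and 3, every argument is $z_i$, except possibly the one in position $i+1$ when $i\le k$. So the value is $z_i$, by (E3) or idempotence. ∎

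*Proof of Theorem 1.* We use induction on $N=m+n$. The claim is trivial if $m=0$ or $n=0$, and otherwise holds by (1) if $N<k$. So let $m,n\ge1$ and $N\ge k$. Number the coordinates so that the first is an $\mathbf A$-coordinate and the second is a $\mathbf B$-coordinate. Let $C\le\mathbf A^m\times\mathbf B^n$ and $w=(a,b,z)\in\pi_A(C)\times\pi_B(C)$. We show that $w\in C$.

Deleting coordinate $i$ maps $C$ onto a subalgebra $C'$ and maps $w$ into $\pi_A(C')\times\pi_B(C')$, which equals $C'$ by induction. Hence, for each $i$, some $w^i\in C$ agrees with $w$ outside coordinate $i$. Write $w^1=(a',b,z)$ and $w^2=(a,b',z)$.

By (1), the projection of $C$ to the first two coordinates is a product $\mathbf E\times\mathbf F$ with $\mathbf E\le\mathbf A$ and $\mathbf F\le\mathbf B$. Define a relation on it by

$$
(x,y)\mathrel\gamma(x',y')\iff (x,y,u),\,(x',y',u)\in C\ \text{ for some }u.
$$

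This relation is reflexive, symmetric and compatible, so by (2) it is a product tolerance. The tuples $w^2,w^1$ show that $(a,b')\mathrel\gamma(a',b)$. Since the second factor of $\gamma$ is reflexive, it follows that $(a,b)\mathrel\gamma(a',b)$. Thus $(a,b,u),(a',b,u)\in C$ for some $u$, and Lemma 2 gives $w\in C$. ∎

## 3. Independence and the algorithm

The deductions in this section follow [1] and are included for completeness.

If $\mu$ is a Mal'cev term, then $\mu(y,x,z)$ is a $2$-edge term in the variables $x,y,z$, and all tolerances are congruences. So the case $k=2$ of Theorem 1 is the congruence permutable version [1, Theorem 2.3].

Following Foster [5], call $\mathbf A$ and $\mathbf B$ *independent* if some binary term $e$ satisfies $e(x,y)=x$ in $\mathbf A$ and $e(x,y)=y$ in $\mathbf B$.

**Corollary 3** ([1, Theorems 5.3 and 7.1]). *Let $\mathbf A,\mathbf B$ be finite algebras in a variety with a $k$-edge term, and put $M=\max(4,k-1)$. The following are equivalent:*

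- *(a) $\mathbf A$ and $\mathbf B$ are independent.*
- *(b) For all $r,s\ge1$ with $r+s\le M$, every subalgebra of $\mathbf A^r\times\mathbf B^s$ is a product subalgebra.*
- *(c) Hypotheses (1) and (2) of Theorem 1 hold.*

*For fixed $k$ and a fixed finite type, independence can be decided in time polynomial in $h=\max(|A|,|B|)$.*

*Proof.* (a)⇒(b). A subalgebra containing $(x,y)$ and $(x',y')$ contains $e((x,y),(x',y'))=(x,y')$.

(b)⇒(c). Hypothesis (1) is part of (b). After reordering coordinates, a tolerance of $\mathbf E\times\mathbf F$ is a subalgebra of $\mathbf A^2\times\mathbf B^2$. By (b) it is the product of its two projections, and these are tolerances of $\mathbf E$ and $\mathbf F$.

(c)⇒(a). The pairs $(e^{\mathbf A},e^{\mathbf B})$, as $e$ ranges over all binary terms, form a subalgebra of $\mathbf A^{A^2}\times\mathbf B^{B^2}$. By Theorem 1 it is a product subalgebra. It contains $(x^{\mathbf A},x^{\mathbf B})$ and $(y^{\mathbf A},y^{\mathbf B})$, so it contains $(x^{\mathbf A},y^{\mathbf B})$.

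To test (b), check that $(x,y')$ lies in the subalgebra generated by $(x,y)$ and $(x',y')$, for all relevant $r,s$, all $x,x'\in A^r$ and all $y,y'\in B^s$. This takes at most $M^2h^{2M}$ closure computations, each in an algebra with at most $h^M$ elements. ∎

## 4. Supplement: congruences suffice

Lemma 2 also yields a strengthening that I have not seen stated elsewhere. This section alone uses an outside fact: *every variety with an edge term is congruence modular* ([3]; see also [4]).

**Theorem 4.** *Theorem 1 remains true if (2) is replaced by:*

*(2′) for all $\mathbf E\le\mathbf A$ and $\mathbf F\le\mathbf B$, every congruence of $\mathbf E\times\mathbf F$ is a product congruence.*

*Proof.* Follow the proof of Theorem 1 up to the definition of $\gamma$. The transitive closure of $\gamma$ is a congruence, hence a product congruence. It relates $(a,b')$ to $(a',b)$, so it relates $(a,b)$ to $(a',b)$.

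Let $\eta_1,\eta_2,\zeta$ be the kernels on $C$ of the projections to the first coordinate, the second coordinate, and the remaining coordinates. Since $(a,b)\in E\times F$, some $f\in C$ begins with $(a,b)$. Lifting a $\gamma$-chain from $(a,b)$ to $(a',b)$ to $C$, and then applying the modular law, gives

$$
(f,w^1)\in\eta_2\wedge\bigl((\eta_1\wedge\eta_2)\vee\zeta\bigr)
=(\eta_1\wedge\eta_2)\vee(\eta_2\wedge\zeta).
$$

Write tuples as $(x,v)$, where $x$ is the first entry, and define a tolerance of $\mathbf E$ by

$$\varphi=\{(x,y):(x,v),(y,v)\in C\text{ for some }v\}.$$

A step in $\eta_1\wedge\eta_2$ fixes the first entry, and a step in $\eta_2\wedge\zeta$ moves it along $\varphi$. Hence $(a,a')$ lies in some relational power $\varphi^\ell$. The sets

$$C_j=\{(x,v):(x,y)\in\varphi^j\text{ and }(y,v)\in C\text{ for some }y\}$$

are subalgebras with $C=C_0\subseteq C_1\subseteq\cdots$, and $w\in C_\ell$.

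Suppose $w\in C_{j+1}$. Then $(a'',b,z)\in C_j$ for some $a''$ with $(a,a'')\in\varphi$. Apply Lemma 2 to $C_j$, using $(a'',b,z),w^2,\dots,w^k$ and the two tuples witnessing $(a,a'')\in\varphi$. It gives $w\in C_j$. Descending from $\ell$ to $0$ yields $w\in C$. ∎

Consequently (2′) may replace (2) in Corollary 3 as well. The next statement was proved in [1, Theorem 6.3] under the assumption that all tolerances of $\mathbf A\times\mathbf B$ are product tolerances. Its Mal'cev and majority cases are due to Kaarli and Mayr [6].

**Corollary 5.** *Let $\mathbf A,\mathbf B$ be finite algebras in a variety with a $3$-edge term, and suppose every congruence of $\mathbf A\times\mathbf B$ is a product congruence. If $f$ and $g$ are $n$-ary polynomial functions of $\mathbf A$ and $\mathbf B$, then the operation acting as $f$ on the first factor and as $g$ on the second is a polynomial function of $\mathbf A\times\mathbf B$.*

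*Proof.* For each $(a,b)\in A\times B$, add a constant symbol interpreted as $a$ in $\mathbf A$ and as $b$ in $\mathbf B$. The two expansions and their product have no proper subalgebras, and their congruences are unchanged. So (1) and (2′) hold with $k=3$, and some term $e$ witnesses the independence of the expansions. Choose terms $\sigma,\tau$ of the expanded language that induce $f$ on $A$ and $g$ on $B$, respectively. Then $e(\sigma,\tau)$ induces the required operation. ∎
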